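\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{as}[df]{Assumption}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Energy Minimality of a Circular Vortex Filament and its Application to the Nonlinear Stability of a Vortex Ring under the Biot--Savart Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-1.2cm}

\begin{abstract}
We study a closed vortex filament moving by the desingularized Biot--Savart law, in which the velocity is the sum of a local induction term and a smoothed nonlocal term. We prove that the circle is the unique minimizer of the energy among all closed curves, and all finite systems of closed curves, with a given impulse. The only condition is that the coefficient of the local term exceeds a constant determined by the smoothing profile. This constant does not depend on the ratio of the ring radius to the smoothing length, so the result covers arbitrarily thin rings, for which the nonlocal term dominates. We also show that some such condition is necessary. We then apply the minimality to the evolution problem. Strong solutions exist globally, and the circular ring is orbitally stable for all time, with an estimate that requires neither symmetry nor smallness of the perturbation. The proof cuts the filament by vertical planes, bounds the energy of the resulting point charges from below by the cost of a matching, and reassembles these bounds into a planar nonlocal perimeter.
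\end{abstract}

\section{Introduction and Problem Setting}

Thin tubes of vorticity in an ideal fluid, such as smoke rings or quantized vortices in liquid helium, are commonly represented by space curves called vortex filaments. The Biot--Savart integral diverges on such a curve. A standard remedy is to smooth the kernel at a length $\mu>0$ and to represent the scales below $\mu$ by a local term. This leads to the initial value problem
\begin{equation}\label{BS}
\left\{
\begin{array}{ll}
\displaystyle x_t=\Lambda\,\frac{x_s\times x_{ss}}{|x_s|^3}+u[x](x), & s\in\T,\ t>0,\\[3mm]
x(s,0)=x_0(s), & s\in\T,
\end{array}\right.
\end{equation}
where $\T$ is a circle of parameters, $x(s,t)\in\R^3$ is the position of the filament, and
\[
u[x](y)=\int_{\T}\nabla\phi_\mu\big(y-x(r)\big)\times x_s(r)\,dr .
\]
Here $\phi_\mu$ is a smoothing of $1/|x|$. The main example is the kernel $(\mu^2+|x|^2)^{-1/2}$ of Rosenhead \cite{Ro}. The constant $\Lambda>0$ is a line tension. Formally, it is the logarithm of the ratio of $\mu$ to the physical core radius, up to an additive constant. Splittings of this kind into a local and a nonlocal part appear in Moore and Saffman \cite{MS} and in the superfluid model of Schwarz \cite{Sc}. For the Hamiltonian form used here, see Pinkall, Springborn, and Weissmann \cite{PSW}. If the nonlocal term is dropped, \eqref{BS} becomes the Localized Induction Equation (LIE).

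The conserved energy and impulse of \eqref{BS} are
\begin{equation}\label{HP}
H=\Lambda L+\frac12E_\mu,\qquad
E_\mu=\oint\!\!\oint\phi_\mu(x-y)\,dx\cdot dy,\qquad
\bP=\frac12\oint x\times dx,
\end{equation}
where $L$ is the length. The circle
\[
c_R(s)=\big(R\cos(s/R),\,R\sin(s/R),\,0\big)
\]
has impulse $\pi R^2e_3$ and translates along $e_3$ at a constant speed. Circles of different radii have different speeds, so their stability has to be understood up to translations. The nonlocal term also stretches the filament, so curves have to be compared up to reparametrization.

The stability of this ring is an old question. Kelvin \cite{Ke} proposed to decide the stability of steady vortices by examining the energy at fixed impulse. J.~J.~Thomson \cite{Th} computed the long-wave oscillations of a thin ring. Widnall and Sullivan \cite{WS} studied the linearized Biot--Savart law with a cut-off, and found unstable modes with wavelength comparable to the cut-off. These are linear analyses. For $\Lambda=0$, global solvability of \eqref{BS} is due to Berselli and Gubinelli \cite{BG}.

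Nonlinear stability is known in two other settings. The first is axisymmetric Euler flow; see Choi \cite{Ch}, Guo, Jeong, and Zhao \cite{GJZ}, and Abe and Woo \cite{AW}. There the bending of the ring is excluded by assumption. The second is the LIE. Aiki \cite{Ai} obtained stability estimates for perturbations with reflection symmetries. Aiki and Higaki \cite{AH1,AH2} removed the symmetry, and in \cite{AH2} they obtained an estimate for perturbations of any size. These proofs rest on the conservation of length and bending energy, and both conservation laws fail for \eqref{BS}. To our knowledge, no nonlinear stability result for the ring has been available for a filament model that retains the nonlocal interaction.

We settle this problem for \eqref{BS} when $\Lambda$ exceeds a fixed constant, by carrying out Kelvin's proposal. We prove that every closed curve $\gamma$ with $|\bP|=\pi R^2$ satisfies
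\begin{equation}\label{intro}
E_\mu(\gamma)\ \ge\ E_\mu(c_R)-2\Lambda_*\big(L(\gamma)-2\pi R\big),
\end{equation}
with $\Lambda_*$ independent of $\gamma$, $R$, and $\mu$. Since $E_\mu(c_R)$ is of order $R\log(R/\mu)$ for a thin ring, a direct expansion around the circle produces a factor $\log(R/\mu)$ in place of $\Lambda_*$. That would restrict the result to the regime in which the local term is the larger one. Most of our work goes into removing this logarithm.

Inequality \eqref{intro} is a nonlocal isoperimetric inequality in codimension two. For simple plane curves, $E_\mu$ is a double integral over the enclosed region, and inequalities of this type are obtained by rearrangement \cite{FS,CN}. No such region is available for a space curve. Circles are known to minimize many energies of space curves that depend only on chord lengths \cite{ACFGH,EHL}, but the factor $dx\cdot dy$ in $E_\mu$ changes sign. Energies of the form \eqref{HP} with Riesz kernels were studied by Cicalese, Heilmann, Kubin, Onoue, and Ponsiglione \cite{CHKOP}. An isoperimetric inequality for another fractional mass in codimension two is given in \cite{CFP}.

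Our proof uses several known ideas. Combining the impulse with the classical isoperimetric inequality to control a vortex ring goes back at least to Jerrard \cite{Je2}, for the Gross--Pitaevskii equation. The integral geometry is in the spirit of Banchoff and Pohl \cite{BP}. The lower bound for point charges is analogous to the vortex ball estimates of Jerrard \cite{Je1} and Sandier \cite{Sa}, and uses a decomposition into scales as in Fefferman and de la Llave \cite{FL}. We also use Lipschitz truncation \cite{AF}.

The paper is arranged as follows. Section 2 fixes the notation and states the theorems. Section 3 proves \eqref{intro} and shows that the line tension cannot be dispensed with. Section 4 constructs global solutions and derives the stability estimates. Section 5 discusses the scope of the results.

\section{Function Spaces, Notations, and Main Theorems}

We write $H^m(\T)$ for the usual Sobolev spaces, $\|\cdot\|$ for the $L^2$ norm, and $\jb{x}=(1+|x|^2)^{1/2}$. The horizontal part of $x\in\R^3$ is $\bar x=(x_1,x_2)$. We set $\T_R=\R/2\pi R\mathbf{Z}$, and $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. The letters $c$ and $C$, when used for constants, denote positive numbers that depend only on the profile $\eta$ below.

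\begin{as}[Assumptions on the kernel]\label{as}
We have $\phi_\mu(x)=\mu^{-1}\phi(x/\mu)$ and $\phi=\eta*|x|^{-1}$. Here $\eta$ is a smooth radial probability density on $\R^3$ such that $\hat\eta\ge0$ and $|\partial^\alpha\eta(y)|\le C_\alpha\jb{y}^{-5}$ for all $\alpha$.
\end{as}

Rosenhead's kernel corresponds to $\eta=\frac3{4\pi}\jb{y}^{-5}$. Gaussian profiles are also allowed. All derivatives of $\phi$ are bounded. By Newton's theorem, $\phi'(r)=-r^{-2}\int_{|y|<r}\eta$, and hence
\begin{equation}\label{newton}
\big|\nabla^j(\phi-|x|^{-1})\big|\le C|x|^{-3-j}\qquad(|x|\ge1,\ j=0,1,2).
\end{equation}

A \emph{cycle} is a finite formal sum $T=\sum_k\gamma_k$ of oriented closed Lipschitz curves. Self-intersections and multiple coverings are allowed, and $L(T)$ is the sum of the lengths. We also write $T$ for the associated divergence-free vector measure. For a kernel $\psi$ we put
\[
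E_\psi(T,T')=\iint\psi(x-y)\,dT(x)\cdot dT'(y),\qquad E_\psi(T)=E_\psi(T,T).
\]
Thus $E_\mu=E_{\phi_\mu}\ge0$, and $H$ and $\bP=(P_1,P_2,P_3)$ are defined for cycles by \eqref{HP}.

\begin{df}\label{def}
A strong solution of \eqref{BS} on $[0,t_0]$ is a function
\[
x\in L^\infty(0,t_0;H^2(\T))\cap W^{1,\infty}(0,t_0;L^2(\T))
\]
such that $|x_s|$ has a positive lower bound and \eqref{BS} holds almost everywhere. A global strong solution is a strong solution on every $[0,t_0]$.
\end{df}

Our main result is the following.

\begin{Th}\label{th1}
There exists $\Lambda_*>0$, depending only on $\eta$, such that for all $\mu>0$, all $R>0$, and every cycle $T$ with $|\bP(T)|=\pi R^2$,
\begin{equation}\label{main}
H(T)-H(c_R)\ \ge\ (\Lambda-\Lambda_*)\big(L(T)-2\pi R\big).
\end{equation}
In particular, if $\Lambda>\Lambda_*$, then the minimizers of $H$ among cycles with a given nonzero impulse are exactly the circles with that impulse, traversed once.
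\end{Th}

The condition on $\Lambda$ has the right form, in the following sense.

\begin{Th}\label{th2}
There exist $\Lambda_{**}>0$ and $R_*>0$, depending only on $\eta$, with the following property. If $0\le\Lambda<\Lambda_{**}$ and $R\ge R_*\mu$, then there are curves arbitrarily close to $c_R$ in $C^\infty$ with the same impulse and smaller $H$.
\end{Th}

Theorem \ref{th1} yields the stability of the ring.

\begin{Th}\label{th3}
Let $\Lambda>\Lambda_*$ and $\mu>0$. Let $x_0\in H^2(\T)$ satisfy $\min|x_{0s}|>0$ and $\bP(x_0)\ne0$, and define $R$ and $D_0$ by
\[
\pi R^2=|\bP(x_0)|,\qquad D_0=\frac{H(x_0)-H(c_R)}{2\pi R(\Lambda-\Lambda_*)} .
\]
Then \eqref{BS} has a global strong solution, and every strong solution satisfies the following as long as it is defined.
\begin{description}
\item[\quad (i)] $2\pi R\le L(x(t))\le2\pi R(1+D_0)$.
\item[\quad (ii)] Let $\tilde x(t)$ be a constant speed parametrization of $x(t)$ on $\T_R$. There is a unit speed circle $c^t$ of radius $R$ and impulse $\bP(x_0)$ such that
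\[
\frac{\|\tilde x_s(t)-c^t_s\|^2}{2\pi R}\le3D_0(2+D_0),\qquad
\frac{\|\tilde x(t)-c^t\|^2_{L^\infty}}{\pi^2R^2}\le3D_0(2+D_0).
\]
\item[\quad (iii)] If $x_0=c_{R_0}+\varphi_0$ on $\T_{R_0}$ with $|\varphi_{0s}|\le1/10$, then
\[
D_0\le C\,\frac{\Lambda+\log(2+R_0/\mu)}{\Lambda-\Lambda_*}\,\frac{\|\varphi_{0s}\|^2}{R_0},\qquad
|\bP(x_0)-\pi R_0^2e_3|\le CR_0^{3/2}\|\varphi_{0s}\| .
\]
\end{description}
\end{Th}

Statements (i) and (ii) hold for initial data of any size. Together with (iii), they give the orbital stability of $c_{R_0}$ in $H^1$.

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Both theorems are invariant under scaling and rotation. We therefore take $\mu=1$, write $E=E_\phi$, and take the impulse in Theorem \ref{th1} to be $\pi R^2e_3$. Time does not appear in this section, and $t$ will denote a space coordinate.

We first prove \eqref{intro} for an auxiliary energy $F$ that is adapted to slicing, and then pass from $F$ to $E$.

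\subsection{Nearly circular curves}

We begin with a form of Hurwitz's inequality \cite{Hu}.

\begin{lm}\label{hur}
Let $\gamma$ be a closed curve with $P_3(\gamma)=\pi R^2>0$, parametrized with constant speed on $\T_R$. Set $\delta=(L(\gamma)/2\pi R)^2-1$. Then $\delta\ge0$, and after a shift of the parameter, $\varphi=\gamma-c_R$ satisfies
\begin{equation}\label{hur1}
\|\varphi_s\|^2\le6\pi R\delta,\qquad \Big|\int\varphi_s\cdot c_{R,s}\,ds\Big|\le4\pi R\delta .
\end{equation}
\end{lm}

\begin{proof}
Write $\gamma_1+i\gamma_2=R\sum a_ke^{iks/R}$, and shift $s$ so that $a_1\ge0$. Then
\[
\sum k|a_k|^2=1,\qquad \sum k(k-1)|a_k|^2+\frac{\|\gamma_{3s}\|^2}{2\pi R}=\delta .
\]
For $k\ne1$ we have $k^2\le2k(k-1)$ and $|k|\le k(k-1)$. Hence the modes $k\ne1$ and the third component contribute at most $2\delta$ to $\|\varphi_s\|^2/2\pi R$. Also $(a_1-1)^2\le|a_1^2-1|\le\delta$. This proves the first bound.

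Since the speed is constant, $2c_{R,s}\cdot\varphi_s+|\varphi_s|^2=\delta$. As in \cite{Ai}, integrating this identity turns the linear term into a quadratic one, and the second bound follows.
\end{proof}

In particular, every cycle satisfies $4\pi|\bP|\le\sum_kL(\gamma_k)^2\le L^2$. Equality throughout, with $\bP\neq0$, holds only for a single circle traversed once.

\begin{lm}\label{taylor}
Let $\psi$ be invariant under rotations about $e_3$. Suppose that on the cone $\{x\ne0:|x_3|\le|\bar x|\}$ it is $C^2$ and satisfies $|x|^j|\nabla^j\psi(x)|\le\varpi(|x|)$ for $j=0,1,2$. Here $\varpi$ is nonincreasing and $\Theta=\int_0^R\varpi<\infty$. Set $b=R\,\partial_RE_\psi(c_R)$. Then $|E_\psi(c_R)|+|b|\le C\Theta R$. Moreover, if $|\varphi_s|\le1/7$ on $\T_R$, then
\[
\big|E_\psi(c_R+\varphi)-E_\psi(c_R)-\alpha b\big|\le C\Theta\|\varphi_s\|^2,
\qquad \alpha=\frac1{2\pi R}\int\varphi_s\cdot c_{R,s}\,ds .
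\]
\end{lm}

\begin{proof}
Let $d$ be the distance between $s$ and $r$ in $\T_R$. For $0\le\tau\le1$, the chord of $c_R+\tau\varphi$ between $s$ and $r$ lies in the cone, and its length is between $d/3$ and $2d$. So $|E_\psi(c_R)|\le C\Theta R$, and we may differentiate $E_\psi(c_R+\tau\varphi)$ twice under the integral sign. The second derivative is bounded by
\[
C\iint\varpi(d/3)\Big(|\varphi_s(s)|^2+|\varphi_s(r)|^2+\frac{|\varphi(s)-\varphi(r)|^2}{d^2}\Big)ds\,dr\le C\Theta\|\varphi_s\|^2 .
\]
The first derivative at $\tau=0$ is a linear form $\ell(\varphi)$, with $|\ell(\varphi)|\le C\Theta\|\varphi_s\|_{L^1}$.

Both $\ell$ and $\alpha$ are unchanged if we shift $s$ by $r$ and rotate $\varphi$ by the angle $-r/R$. Averaging over $r$ replaces $\varphi$ by $\alpha c_R+\alpha'c_{R,s}+\alpha''e_3$ for some constants $\alpha',\alpha''$. The last two terms generate rigid motions, on which $\ell$ vanishes. Hence $\ell(\varphi)=\alpha\ell(c_R)=\alpha b$.
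\end{proof}

\subsection{An auxiliary energy and its slices}

We use two classical formulas for the Bessel function $J_0$:
\begin{equation}\label{bessel}
J_0(\lambda z)=\int_{-\lambda}^{\lambda}\frac{e^{i\kappa z}\,d\kappa}{\pi\sqrt{\lambda^2-\kappa^2}},\qquad
\int_0^\infty e^{-\lambda r}J_0(\lambda z)\,d\lambda=\frac1{\sqrt{r^2+z^2}}\quad(r>0).
\end{equation}
Define
\[
\Phi_a(x)=\big((|\bar x|+a)^2+x_3^2\big)^{-1/2},\qquad \Phi=\int_0^1\Phi_a\,da,\qquad
F(T)=\int_0^1E_{\Phi_a}(T)\,da .
\]
The associated bilinear form equals $E_\Phi(T,T')$ whenever the latter converges absolutely. Put $W(\lambda)=(1-e^{-\lambda})/\lambda$, so that $(1+\lambda)^{-1}\le W\le1$. By \eqref{bessel} and the planar Fourier transform of $e^{-\lambda|\bar x|}$,
\begin{equation}\label{Fdec}
\begin{split}
F(T)&=\int_0^\infty\!W(\lambda)\int_{-\lambda}^\lambda E_{\lambda,\kappa}(T)\,\frac{d\kappa}{\pi\sqrt{\lambda^2-\kappa^2}}\,d\lambda,\\
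E_{\lambda,\kappa}(T)&=\frac1{(2\pi)^2}\int_{\R^2}\frac{2\pi\lambda}{(\lambda^2+|\bar\xi|^2)^{3/2}}\,|\hat T(\bar\xi,\kappa)|^2\,d\bar\xi .
\end{split}
\end{equation}
This holds for every finite vector measure. The substitution $\lambda^2=\kappa^2+v^2$ and the bound $W\le1$ give
\[
F(T)=\int m(\xi)|\hat T(\xi)|^2\,d\xi\qquad\text{with}\qquad 0\le m(\xi)\le\frac1{2\pi^2|\xi|^2}.
\]
The corresponding symbol of $E$ is $\hat\eta(\xi)/(2\pi^2|\xi|^2)$. Since $0\le\hat\eta\le1$, we obtain
\begin{equation}\label{FE}
F(T*\eta)\le E(T).
\end{equation}

For $\theta\in[0,\pi)$ let $\nu=(\cos\theta,\sin\theta)$. On the vertical plane $\{\bar x\cdot\nu=h\}$ we use the coordinates $p=(t,z)=(\bar x\cdot\nu^\perp,x_3)$. By the area formula, for almost every $(\theta,h)$ a cycle $T$ crosses this plane a finite number $N=N(\theta,h)$ of times, at points $p_i$ and with signs $\sigma_i=\pm1$. We call
\[
\q_{\theta,h}=\sum_{i=1}^N\sigma_i\delta_{p_i}
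\]
the slice of $T$. Its total charge is zero, and the slices disintegrate the measure $T\cdot(\nu,0)$ with respect to $dh$.

Let $V(t)=(1+|t|)e^{-|t|}$, and define
\begin{equation}\label{Q}
Q(\q)=\int_0^\infty W(\lambda)\iint V(\lambda(t-t'))J_0(\lambda(z-z'))\,d\q(p)\,d\q(p')\,\frac{d\lambda}\lambda .
\end{equation}

\begin{lm}\label{slice}
Every cycle satisfies
\[
F(T)\ge\int_0^\pi\!\!\int_\R Q(\q_{\theta,h})\,dh\,d\theta,
\]
with equality if $T$ lies in a horizontal plane.
\end{lm}

\begin{proof}
Fix $\lambda$ and $\kappa$ with $|\kappa|<\lambda$. Let $Q_{\lambda,\kappa}$ be the quadratic form with kernel $\lambda^{-1}V(\lambda t)e^{i\kappa z}$. By \eqref{Fdec} and \eqref{Q}, it suffices to compare $\iint Q_{\lambda,\kappa}(\q_{\theta,h})\,dh\,d\theta$ with $E_{\lambda,\kappa}(T)$.

The function $\lambda^{-1}V(\lambda t)$ is the convolution of $e^{-\lambda|t|}$ with itself. Hence Plancherel's theorem in the variables $(t,h)$ gives
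\[
\int_\R Q_{\lambda,\kappa}(\q_{\theta,h})\,dh=\frac1{(2\pi)^2}\int_{\R^2}\frac{4\lambda^2}{(\lambda^2+(\bar\xi\cdot\nu^\perp)^2)^2}\,\big|\hat T(\bar\xi,\kappa)\cdot(\nu,0)\big|^2\,d\bar\xi .
\]
Let $T_\parallel$ and $T_\perp$ be the horizontal components of $\hat T(\bar\xi,\kappa)$ along and across $\bar\xi$, and put $\beta=\lambda^2+|\bar\xi|^2$. We integrate in $\theta$ using
\[
\int_0^\pi\frac{\sin^2\vartheta\,d\vartheta}{(\lambda^2\cos^2\vartheta+\beta\sin^2\vartheta)^2}=\frac{\pi}{2\lambda\beta^{3/2}},\qquad
\int_0^\pi\frac{\cos^2\vartheta\,d\vartheta}{(\lambda^2\cos^2\vartheta+\beta\sin^2\vartheta)^2}=\frac{\pi}{2\lambda^3\beta^{1/2}} .
\]
The mixed term vanishes by symmetry, and the integrand becomes
\[
\frac{2\pi\lambda}{\beta^{3/2}}\Big(|T_\perp|^2+|T_\parallel|^2+\frac{|\bar\xi|^2}{\lambda^2}|T_\parallel|^2\Big).
\]
Since $T$ is divergence-free, $|\bar\xi||T_\parallel|=|\kappa||\hat T_3|\le\lambda|\hat T_3|$. So the bracket is at most $|\hat T|^2$, with equality if $\hat T_3=0$.
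\end{proof}

For a single pair of charges, the bound $J_0\le1$ gives
\begin{equation}\label{two}
Q(\delta_p-\delta_{p'})\ge2\int_0^\infty W(\lambda)\big(1-V(\lambda(t-t'))\big)\frac{d\lambda}\lambda=2\log(1+|t-t'|),
\end{equation}
with equality if $z=z'$. The last identity follows by differentiating with respect to $|t-t'|$.

\subsection{A lower bound for point charges}

We extend \eqref{two} to any number of charges, with an error proportional to that number. The first step is to decompose $Q$ into scales by means of a kernel that is both positive and positive definite. For a function $k$ on $\R^2$ we define $k^\sharp$ by $k(p)=\int k^\sharp(\zeta)e^{i\zeta\cdot p}d\zeta$.

\begin{lm}\label{scales}
There are $\rho_0\ge1$ and an even Lipschitz function $k$ on $\R^2$ with
\[
k(0)=1,\qquad k^\sharp\ge0,\qquad c\jb{p}^{-3}\le k(p)\le C\jb{p}^{-3},\qquad |\nabla k(p)|\le C\jb{p}^{-3},
\]
such that every slice $\q$ satisfies
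\[
Q(\q)\ge\int_0^\infty Q^\rho(\q)\,\frac{d\rho}{\rho+\rho_0},\qquad
Q^\rho(\q):=\iint k\Big(\frac{p-p'}\rho\Big)\,d\q(p)\,d\q(p') .
\]
\end{lm}

\begin{proof}
Let $s_\lambda=\big(V(\lambda t)J_0(\lambda z)\big)^\sharp$. It vanishes for $\lambda<|\zeta_2|$. For $\lambda^2=\zeta_2^2+v^2$ with $v>0$, we have
\begin{equation}\label{sl}
s_\lambda(\zeta)\,d\lambda=\frac{2\lambda^3}{\pi^2(\lambda^2+\zeta_1^2)^2}\frac{d\lambda}{\sqrt{\lambda^2-\zeta_2^2}}=\frac{2\lambda^2\,dv}{\pi^2(|\zeta|^2+v^2)^2}.
\end{equation}
Thus $Q(\q)=\int\omega|\hat\q|^2d\zeta$, where $\omega=\int Ws_\lambda\,d\lambda/\lambda$. Put $\omega_0=\int s_\lambda\,d\lambda/\lambda$. By \eqref{sl},
\[
\omega_0\ge\frac1{\pi^2|\zeta|^2},\qquad \int s_\lambda\,d\lambda\le\frac1{\pi|\zeta|}.
\]
Since $W\ge(1+\lambda)^{-1}$, Jensen's inequality yields
\begin{equation}\label{om}
\omega\ge\frac{\omega_0}{1+\pi|\zeta|}.
\end{equation}

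Next we construct $k$. Set $S[k](\zeta)=\int_0^\infty\rho\,k^\sharp(\rho\zeta)\,d\rho$. This is unchanged when $k$ is dilated, and it equals $k(0)/(2\pi|\zeta|^2)$ when $k$ is radial. Let
\[
k_1(t,z)=\frac12\int_0^\infty\lambda^2e^{-\lambda}V(\lambda t)J_0(\lambda z)\,d\lambda
=\frac12\big(\partial_a^2-|t|\partial_a^3\big)(a^2+z^2)^{-1/2}\Big|_{a=1+|t|}.
\]
Then $k_1(0)=1$, $S[k_1]=\omega_0$, and $|k_1|+|\nabla k_1|\le C\jb{p}^{-3}$. By \eqref{sl},
\[
k_1^\sharp=\frac1{\pi^2}\int_0^\infty\frac{\lambda^4e^{-\lambda}\,dv}{(|\zeta|^2+v^2)^2},
\qquad\text{so that}\qquad ce^{-2|\zeta|}\le k_1^\sharp\le C\jb{\zeta}^{-4}.
\]
For the lower bound, restrict the integral to $|\zeta|\le v\le|\zeta|+1$. We can therefore fix $\varepsilon\in(0,1)$ so that $k_2=k_1-\varepsilon e^{-|p|^2}$ satisfies $k_2^\sharp\ge0$. Define
\[
k(p)=\frac1M\int_{e^{-M}}^1k_2\Big(\frac p\rho\Big)\frac{d\rho}\rho+\varepsilon\jb{p}^{-3}.
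\]
The function $k_2$ is positive near $0$ and bounded by $C\jb{p}^{-3}$. Hence the first term is at least $-CM^{-1}\jb{p}^{-3}$, with $C$ independent of $M$. We fix $M$ so large that $k\ge\frac\varepsilon2\jb{p}^{-3}$. Since $(\jb{p}^{-3})^\sharp=e^{-|\zeta|}/2\pi$, the function $k$ has all the listed properties, and $k^\sharp\le C\jb{\zeta}^{-4}$. The two radial corrections cancel in $S$, so $S[k]=\omega_0$.

For fixed $\zeta\neq0$, the probability measure $\omega_0^{-1}\rho\,k^\sharp(\rho\zeta)\,d\rho$ has mean at most $C/|\zeta|$. The function $\rho/(\rho+\rho_0)$ is increasing and concave, so
\[
\int_0^\infty\rho^2k^\sharp(\rho\zeta)\frac{d\rho}{\rho+\rho_0}\le\frac{\omega_0}{1+\rho_0|\zeta|/C}.
\]
By \eqref{om}, the right side is at most $\omega$ if $\rho_0$ is large. Multiplying by $|\hat\q|^2$ and integrating proves the lemma.
\end{proof}

\begin{pr}\label{match}
Let $\q=\sum_{i=1}^{2n}\sigma_i\delta_{p_i}$ have $n$ charges of each sign. The positive charges can be paired with the negative ones so that the lengths $d_1,\dots,d_n$ of the pairs satisfy
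\[
Q(\q)\ge2\sum_{l=1}^n\log(1+d_l)-Cn .
\]
\end{pr}

\begin{proof}
We pair the charges greedily, by repeatedly removing a closest pair of opposite charges. Let $d(i)$ be the length of the pair containing the charge $i$. Then
\begin{equation}\label{greedy}
|p_i-p_j|\ge\min\{d(i),d(j)\}\qquad\text{whenever }\sigma_i\ne\sigma_j .
\end{equation}
We claim that, for a sufficiently large constant $K\ge1$ and all $\rho>0$,
\begin{equation}\label{onescale}
Q^\rho(\q)\ge2\,\#\{l:d_l>K\rho\}-C\sum_l\min\Big\{\frac{d_l}\rho,\frac\rho{d_l}\Big\}.
\end{equation}
Each minimum has integral at most $2$ with respect to $d\rho/\rho$. Therefore \eqref{onescale} and Lemma \ref{scales} give
\[
Q(\q)\ge2\sum_l\log\Big(1+\frac{d_l}{K\rho_0}\Big)-Cn,
\]
which implies the proposition.

By scaling, it suffices to prove \eqref{onescale} for $\rho=1$. Let $I=\{i:d(i)>K\}$ and $k_{ij}=k(p_i-p_j)$. For $i\in I$ define
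\[
a_i=\Big(\sum_{j\in I,\ \sigma_j=\sigma_i}k_{ij}\Big)^{-1}\in(0,1],\qquad
o_i=\sum_{j\in I,\ \sigma_j\ne\sigma_i}a_jk_{ij}.
\]
If a unit disc contains $n'$ charges of $I$ with the same sign, then each of them has $a_i\le C/n'$. So the weights $a_i$ have bounded sum in every unit disc. Consequently,
\begin{equation}\label{tail}
\sum_{i\in I,\ |p_i-p|\ge r}a_i\jb{p_i-p}^{-3}\le\frac C{1+r}\qquad(p\in\R^2,\ r\ge0),
\end{equation}
with $C$ independent of $K$. By \eqref{greedy} and \eqref{tail}, $o_i\le C/K$. We fix $K$ so that $o_i\le1/4$ for all $i\in I$.

Let $\tilde\q=\sum_{i\in I}\sigma_ia_i\delta_{p_i}$ and $g=k*\tilde\q$. By \eqref{tail}, $g$ has a bounded Lipschitz constant. Since $k$ is positive definite,
\[
Q^1(\q)\ge2\int g\,d\q-\int g\,d\tilde\q .
\]
The charges outside $I$ form pairs of length at most $K$. Hence the definition of $a_i$ gives
\[
\int g\,d\q\ge\#I-\sum_{i\in I}o_i-C\sum_{d_l\le K}d_l .
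\]
Using $k\ge0$ and $2a_ia_j\le a_i^2+a_j^2$, we also have
\[
\int g\,d\tilde\q\le\sum_{i,j\in I,\ \sigma_i=\sigma_j}a_ia_jk_{ij}\le\sum_{i\in I}a_i .
\]
It follows that
\[
Q^1(\q)\ge\#I+\sum_{i\in I}(1-a_i-2o_i)-C\sum_{d_l\le K}d_l .
\]
If $a_i\le1/2$, the $i$-th summand is nonnegative. Otherwise it is at least $-4a_io_i$. Finally, by symmetry, \eqref{greedy}, and \eqref{tail},
\[
\sum_{i\in I}a_io_i\le2\sum_{i\in I}a_i\sum_{j\in I,\ |p_j-p_i|\ge d(i)}a_jk_{ij}\le C\sum_{i\in I}\frac1{d(i)} .
\]
This proves \eqref{onescale}.
\end{proof}

\subsection{The inequality for the auxiliary energy}

\begin{pr}\label{aux}
There is $C_1>0$ such that every cycle $T$ satisfies
\[
F(T)+C_1L(T)\ge G\big(\max\{P_3(T),0\}\big),\qquad G(\pi R^2):=F(c_R)+2\pi RC_1 .
\]
The function $G$ is continuous and nondecreasing, and $G(A)/A$ is nonincreasing.
\end{pr}

\begin{proof}
\emph{Step 1: one slice.} For a function $w$ of one variable, put
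\[
\mathcal P(w)=\frac12\iint\frac{|w(t)-w(t')|}{(1+|t-t'|)^2}\,dt\,dt' .
\]
This is a seminorm, and its value on the indicator of an interval of length $d$ is $2\log(1+d)$. For a slice $\q$, let $w_\q=\sum\sigma_i\mathbf 1_{\{t>t_i\}}$. Any pairing of the charges writes $w_\q$ as a signed sum of indicators of intervals of lengths at most $d_l$. Hence $\mathcal P(w_\q)\le2\sum\log(1+d_l)$. We use \eqref{two} when $N=2$ and Proposition \ref{match} when $N\ge4$, and obtain
\begin{equation}\label{QP}
Q(\q)\ge\mathcal P(w_\q)-C(N-2)_+ .
\end{equation}

\emph{Step 2: the main term.} Let $w$ be the winding number of the horizontal projection of $T$. It is an integer-valued function of bounded variation on $\R^2$, and $\int w=P_3(T)$. For almost every $(\theta,h)$, its restriction to the line $\{\bar x\cdot\nu=h\}$ is $\pm w_{\q_{\theta,h}}$. For two points on this line we have $d\bar x\,d\bar y=|t-t'|\,dt\,dt'\,dh\,d\theta$. Therefore
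\[
\iint\mathcal P(w_{\q_{\theta,h}})\,dh\,d\theta=\frac12\iint|w(\bar x)-w(\bar y)|\,J(\bar x-\bar y)\,d\bar x\,d\bar y,
\qquad J(\bar x)=\frac1{|\bar x|(1+|\bar x|)^2}.
\]
By the layer cake formula, the right side is at least $\sum_{j\ge1}\mathrm{Per}_J(\{w\ge j\})$, where
\[
\mathrm{Per}_J(D)=\int J(\bar y)\,|D\setminus(D+\bar y)|\,d\bar y=|D|\int J-\int_D\!\int_DJ(\bar x-\bar y)\,d\bar x\,d\bar y .
\]
The kernel $J$ is integrable, radial, and decreasing. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} says that the last double integral does not decrease when $D$ is replaced by a disc of the same area. Hence $\mathrm{Per}_J(D)\ge f(|D|)$, where $f(A)$ is the value for a disc of area $A$.

For a disc $D$, the quantity $|D\setminus(D+\bar y)|$ is nondecreasing in the radius, and its ratio to $|D|$ is nonincreasing. So $f$ is continuous and nondecreasing, and $f(A)/A$ is nonincreasing. In particular, $f$ is subadditive. With $A=\max\{P_3(T),0\}$, we conclude that
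\begin{equation}\label{mainterm}
\iint\mathcal P(w_{\q_{\theta,h}})\,dh\,d\theta\ge\sum_{j\ge1}f(|\{w\ge j\}|)\ge f(A).
\end{equation}
For $T=c_R$, equality holds in Lemma \ref{slice}, \eqref{two}, and \eqref{mainterm}. Thus $f(\pi R^2)=F(c_R)$, and $G$ has the stated properties.

\emph{Step 3: the error term.} Let $\bar L\le L$ be the length of the projection of $T$, which we may assume positive. Let $\mathsf m$ be the measure of $\{(\theta,h):N>0\}$. Crofton's formula gives $\iint N=2\bar L$. Hence $\mathsf m\le\bar L$ and
\[
\iint(N-2)_+\,dh\,d\theta=2(\bar L-\mathsf m).
\]
Let $w_k$, $\bar L_k$, and $D_k$ be the winding number, the length, and the convex hull of the projection of $\gamma_k$. This projection is connected, so it meets every line that meets $D_k$. By Cauchy's formula, the perimeter of $D_k$ is at most $\mathsf m$, and therefore $4\pi|D_k|\le\mathsf m^2$. The planar Sobolev inequality gives $4\pi\|w_k\|_{L^2}^2\le\bar L_k^2$. Since $w_k$ vanishes outside $D_k$,
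\[
4\pi\int w_k\le4\pi\|w_k\|_{L^2}|D_k|^{1/2}\le\mathsf m\bar L_k .
\]
Summing over $k$ gives $4\pi A\le\mathsf m\bar L$. Hence
\[
\iint(N-2)_+\,dh\,d\theta\le2\Big(\bar L-\frac{4\pi A}{\bar L}\Big)\le4\big(L-\sqrt{4\pi A}\big).
\]
Together with Lemma \ref{slice}, \eqref{QP}, and \eqref{mainterm}, this proves the proposition.
\end{proof}

\subsection{Return to the smooth kernel}

The difference $F-E$ has a kernel of short range. It can nevertheless be much larger than the length when many strands are packed together. We avoid this difficulty by displacing the irregular parts of the curve at random.

\begin{lm}\label{random}
Let $T_0$ be either $0$ or a curve $c_{R_1}+\varphi$ with $|\varphi_s|\le1/7$. Let $B$ be a cycle, and suppose that $T=T_0+B$ has $P_3(T)=\pi R^2>0$. Assume that $R\ge1/2$, or that every curve in $B$ has length at most $1$. Then
\[
E(T)\ge F(c_R)-\big(F(T_0)-E(T_0)\big)-C_1\big(L(T_0)-2\pi R\big)-CL(B).
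\]
\end{lm}

\begin{proof}
We first record two bounds. Since $\Phi(x)\le\operatorname{arsinh}(1/|x|)$, a segment of length $\ell$ has $F\le C\ell\log(2+\ell)$. A closed curve $\gamma$ of length $\ell$ has $F\le\pi\ell^2/2$. To see this, write
\[
\gamma_s(s)\cdot\gamma_s(r)=\partial_s\big[(\gamma(s)-\gamma(r))\cdot\gamma_s(r)\big]
\]
and integrate by parts in $E_{\Phi_a}(\gamma)$. The local Lipschitz constant of $\Phi_a$ at $x$ is at most $(|x|^2+a^2)^{-1}$, and $\int_0^1|x|(|x|^2+a^2)^{-1}da\le\pi/2$.

Now cut each curve of $B$ that is longer than $1$ into arcs with lengths in $[1/2,1]$, and leave the other curves whole. For each resulting piece $\beta$, choose an independent random vector $y$ with density $\eta$. If $\beta$ is a whole curve, set $\beta'=\beta+y$. If $\beta$ is an arc from $x$ to $x^*$, let $\beta'$ be the path made of the segment $[x,x+y]$, the translated arc $\beta+y$, and the segment $[x^*+y,x^*]$.

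The sum $B'=\sum\beta'$ is a cycle. At each cut point, the two added segments have opposite expectations as measures. Hence $\Ex B'=B*\eta$. For an arc, the measure $\beta'$ is the sum of a closed curve of length at most $2$ and three segments with lengths $|y|$, $|y|$, and $|x^*-x|$. Since $\sqrt F$ is a seminorm and $\Ex\,|y|\log(2+|y|)<\infty$, every piece satisfies
\[
\Ex F(\beta')+\Ex L(\beta')\le CL(\beta).
\]
The pieces are independent, so their variances add at each frequency $\xi$. Therefore
\begin{equation}\label{var}
\Ex F(T_0+B')\le F(T_0+B*\eta)+CL(B),\qquad \Ex L(B')\le CL(B).
\end{equation}

Replacing an arc $\beta$ by $\beta'$ changes the impulse by $y\times(x^*-x)$. Translating a whole curve does not change it. So $A'=P_3(T_0+B')$ and $A=\pi R^2$ satisfy $\Ex|A'-A|\le CL(B)$, and $A'=A$ if no curve was cut. The monotonicity properties of $G$ give
\[
G(\max\{A',0\})\ge G(A)-\frac{G(A)}A|A'-A|,
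\]
and $G(A)/A\le C$ when $R\ge1/2$. We apply Proposition \ref{aux} to $T_0+B'$ and take expectations. By \eqref{var},
\begin{equation}\label{low}
F(T_0+B*\eta)\ge F(c_R)-C_1\big(L(T_0)-2\pi R\big)-CL(B).
\end{equation}

It remains to bound the left side from above. From $|\Phi-|x|^{-1}|\le|x|^{-2}$ we get $|\Phi*\eta-\phi|\le C\jb{x}^{-2}$. The length of $T_0$ in any ball of radius $r$ is at most $Cr$. Hence
\[
\big|E_{\Phi*\eta}(T_0,B)-E(T_0,B)\big|\le CL(B).
\]
Combining this with \eqref{FE}, we find
\begin{align*}
F(T_0+B*\eta)&\le F(T_0)+2E(T_0,B)+E(B)+CL(B)\\
&=E(T)+F(T_0)-E(T_0)+CL(B).
\end{align*}
The lemma follows from this and \eqref{low}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Put $X=L(T)-2\pi R\ge0$. We must show that $E(T)\ge E(c_R)-CX$.

The kernel $\psi=\Phi-\phi$ satisfies the hypotheses of Lemma \ref{taylor} with
\[
\varpi(r)=C\min\{r^{-1/2},r^{-2}\}.
\]
Indeed, on the cone the function $\Phi_a(x)$ is smooth and homogeneous of degree $-1$ in $(x,a)$. For $|x|\le1$ and $j=1,2$ we have $|\nabla^j\Phi_a|\le C|x|^{1-j}(|x|+a)^{-2}$, and so $|\nabla^j\Phi|\le C|x|^{-j}$. For $|x|\ge1$ and $j\le2$ we have $|\nabla^j(\Phi_a-|x|^{-1})|\le C|x|^{-2-j}$, and we use \eqref{newton}. Thus $\Theta\le C$ for every radius, and
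\begin{equation}\label{circ}
|E_\psi(c_R)|\le CR,\qquad|\partial_RE_\psi(c_R)|\le C .
\end{equation}
Let $\varepsilon>0$ be a small constant, to be fixed in Case 2.

\emph{Case 1: $X\ge\varepsilon R$.} Then $L(T)\le CX$. If $R\le1$, we have $E(c_R)\le CR^2\le CX$, and $E(T)\ge0$ gives the result. If $R\ge1$, we apply Lemma \ref{random} with $T_0=0$. By \eqref{circ},
\[
E(T)\ge F(c_R)-CL(T)\ge E(c_R)-CX .
\]

\emph{Case 2: $X<\varepsilon R$.} Let $\gamma$ be a longest curve of $T$, and write $L_1=L(\gamma)$ and $L=L(T)$. From $(2\pi R)^2\le\sum L(\gamma_k)^2\le L_1L$ we get $L-L_1\le2X$. The other curves therefore contribute at most $X^2/\pi$ in absolute value to $P_3$. For small $\varepsilon$, it follows that $P_3(\gamma)=\pi R_1^2$ with
\[
|R_1-R|\le X,\qquad L_1-2\pi R_1\le CX .
\]
We parametrize $\gamma=c_{R_1}+\varphi$ as in Lemma \ref{hur}. Then $|\gamma_s|\le2$, and
\begin{equation}\label{small}
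\|\varphi_s\|^2+\Big|\int\varphi_s\cdot c_{R_1,s}\,ds\Big|\le CX .
\end{equation}
For small $\varepsilon$, the mean of $|\varphi_s|^2$ over $\T_{R_1}$ is at most $1/100$.

Let $I_1,I_2,\dots$ be the maximal dyadic subintervals of $\T_{R_1}$ on which the mean of $|\varphi_s|^2$ exceeds $1/100$. On each of them this mean is at most $2/100$, and $\sum|I_j|\le CX$. Outside their union, $|\varphi_s|\le1/10$ almost everywhere. Let $\tilde\varphi$ be obtained from $\varphi$ by affine interpolation on each $I_j$, and put $T_0=c_{R_1}+\tilde\varphi$. Then $|\tilde\varphi_s|\le1/7$, estimate \eqref{small} also holds for $\tilde\varphi$, and $L(T_0)\le2\pi R+CX$. Lemma \ref{taylor} and \eqref{circ} give
\begin{equation}\label{short}
F(T_0)-E(T_0)=E_\psi(T_0)\le E_\psi(c_R)+CX=F(c_R)-E(c_R)+CX .
\end{equation}

Let $B_j$ be the closed curve that follows $\gamma$ along $I_j$ and returns along $T_0$. Its length is at most $4|I_j|$. Let $B^{(n)}$ consist of $B_1,\dots,B_n$ and the curves of $T$ other than $\gamma$. Then $L(B^{(n)})\le CX$, and $T_0+B^{(n)}\to T$ in total variation. In particular, $E$ and $P_3$ converge.

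We finally choose $\varepsilon$ so small that $L(B^{(n)})\le1$ whenever $R\le1$. Lemma \ref{random} then applies to $T_0+B^{(n)}$ for all large $n$. Letting $n\to\infty$ and using \eqref{short}, we obtain $E(T)\ge E(c_R)-CX$.

This proves \eqref{main}. If $\Lambda>\Lambda_*$ and $H(T)\le H(c_R)$, then $X=0$, and $T$ is a circle by Lemma \ref{hur}. \hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}

Let $\gamma=c_R+a\sin(ks)\,e_3$, where $kR\ge2$ is an integer. This curve has the same impulse as $c_R$. Put $r=2R|\sin(\sigma/2R)|$. Expanding in $a$ gives
\[
H(\gamma)-H(c_R)=\frac{\pi Ra^2}2\big(\Lambda k^2+I_R(k)\big)+O(a^4),
\]
where
\[
I_R(k)=\int_{-\pi R}^{\pi R}\Big[\frac{\phi'(r)}r(1-\cos k\sigma)\cos\frac\sigma R-\partial_\sigma^2\big(\phi(r)\big)\cos k\sigma\Big]d\sigma .
\]
The second term comes from $k^2\phi(r)\cos k\sigma$ after two integrations by parts. The integrand is bounded by $C\jb{\sigma}^{-3}$. Hence, as $R\to\infty$ and $k\to k_0$,
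\[
I_R(k)\to I(k_0)=\int_\R\Big[\frac{\phi'(|\sigma|)}{|\sigma|}(1-\cos k_0\sigma)-\phi''(|\sigma|)\cos k_0\sigma\Big]d\sigma .
\]
By the Riemann--Lebesgue lemma, $I(k_0)$ tends to $\int_\R\phi'(|\sigma|)/|\sigma|\,d\sigma<0$ as $k_0\to\infty$. Fix $k_0$ with $I(k_0)<0$, and set $\Lambda_{**}=-I(k_0)/(2k_0^2)$. With $k=\lceil k_0R\rceil/R$, we have $\Lambda k^2+I_R(k)<0$ for all $\Lambda<\Lambda_{**}$ once $R$ is large. Taking $a$ small completes the proof. \hfill$\Box$

\section{Long-time Behavior of a Perturbed Vortex Ring}

We now prove Theorem \ref{th3}. We again scale so that $\mu=1$.

\begin{lm}\label{cons}
Every strong solution conserves $H$ and $\bP$.
\end{lm}

\begin{proof}
The first variations in a direction $y$ are
\[
\delta L=\int y\cdot\Big(x_s\times\frac{x_s\times x_{ss}}{|x_s|^3}\Big)ds,\qquad
\frac12\delta E=\int y\cdot\big(x_s\times u[x](x)\big)ds,\qquad
\delta\bP=\int y\times x_s\,ds .
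\]
A strong solution is continuous in time with values in $C^1$, is bounded in $H^2$, and has $x_t$ bounded in $L^2$. Mollification in time therefore shows that the chain rule holds with $y=x_t$. By \eqref{BS},
\[
\delta H=\int y\cdot(x_s\times x_t)\,ds .
\]
The choice $y=x_t$ gives $dH/dt=0$. Since $H$ is invariant under translations, constant $y$ gives $d\bP/dt=0$.
\end{proof}

\begin{pr}\label{exist}
Let $\Lambda>0$, and let $x_0\in H^2(\T)$ satisfy $\min|x_{0s}|>0$. Then \eqref{BS} has a global strong solution.
\end{pr}

\begin{proof}
Take smooth curves $x_0^n\to x_0$ in $H^2$. Starting from $x_0^n$, we solve alternately, on time intervals of length $1/n$,
\[
\text{(a)}\quad x_t=2\Lambda\frac{x_s\times x_{ss}}{|x_s|^3},\qquad\qquad\text{(b)}\quad x_t=2u[x](x).
\]
After reparametrization by arc length and rescaling of time, (a) is the LIE. For closed $H^4$ curves it has a unique global solution in $H^4$, by Tani and Nishiyama \cite{TN}. This solution preserves $|x_s|$ pointwise and preserves the bending energy. Hence (a) preserves $L$ and
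\[
\mathcal G=\int\Big(\frac{|x_s\times x_{ss}|^2}{|x_s|^5}+(\partial_s|x_s|)^2\Big)ds .
\]
Equation (b) is an ordinary differential equation in $H^4$. We have $\|\nabla^ju[x]\|_{L^\infty}\le C_jL$ for all $j$, so its solution exists as long as $L$ is bounded. Along (b),
\[
|x_{st}|\le CL|x_s|,\qquad|x_{sst}|\le CL\big(|x_{ss}|+|x_s|^2\big).
\]
In particular, $dL/dt\le CL^2$. On the interval $[0,t_0]$ with $t_0=c/L(x_0)$, the approximate solutions $x^n$ therefore have uniformly bounded length, and $|x^n_s|$ is uniformly bounded above and below.

It follows that $\mathcal G$ is comparable to $\|x^n_{ss}\|^2$. Along (b) we have $d\mathcal G/dt\le C'(1+\mathcal G)$, with $C'$ depending on $x_0$ but not on $n$. So $x^n$ is bounded in $L^\infty(0,t_0;H^2)\cap W^{1,\infty}(0,t_0;L^2)$.

A subsequence converges to some $x$ in $C([0,t_0];C^1)$. Then $x^n_{ss}\to x_{ss}$ weakly in $L^2$, uniformly in $t$. The indicator functions of the two families of time intervals converge weakly to $1/2$. Hence $x$ is a strong solution on $[0,t_0]$.

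By Lemma \ref{cons} and $E\ge0$, we have $L(x(t))\le H(x_0)/\Lambda$. The construction can thus be repeated with a time step bounded from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Existence is Proposition \ref{exist}. By Lemma \ref{cons}, we can apply Theorem \ref{th1} to $x(t)$ with the same $R$ and the same value of $H$ at every time. This gives (i).

Next, rotate so that $\bP(x_0)=\pi R^2e_3$. By (i), the number $\delta$ in Lemma \ref{hur} is at most $D_0(2+D_0)$. This gives the first bound in (ii). We translate the circle so that $\tilde x(t)-c^t$ has mean zero. Its supremum is then at most $\frac12\|\tilde x_s-c^t_s\|_{L^1}$, which gives the second bound.

For (iii), put $Y=\|\varphi_{0s}\|^2$, and let $\alpha$ be as in Lemma \ref{taylor} for $c_{R_0}+\varphi_0$. Then $|\alpha|\le1/10$ and $2\pi R_0\alpha^2\le Y$. Direct expansion and Wirtinger's inequality give
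\[
L(x_0)=2\pi R_0(1+\alpha)+O(Y),\qquad
\big|P_3(x_0)-\pi R_0^2(1+2\alpha)\big|\le\frac{R_0Y}2,
\]
together with the stated bound on $\bP(x_0)$. Since $P_3(x_0)\le\pi R^2\le L(x_0)^2/4\pi$, we obtain
\[
|R/R_0-1|\le1/7,\qquad R=R_0(1+\alpha)+O(Y).
\]
Thus $L(x_0)-2\pi R=O(Y)$.

Finally, we use Lemma \ref{taylor} with $\psi=\phi$ and $\varpi=C\jb{r}^{-1}$, so that $\Theta\le C\log(2+R_0)$. We apply it once to $\varphi_0$ and once to $(R/R_0-1)c_{R_0}$, and subtract. The linear terms cancel up to $O(\Theta Y)$, so $E(x_0)-E(c_R)=O(\Theta Y)$. Hence
\[
H(x_0)-H(c_R)\le C\big(\Lambda+\log(2+R_0)\big)Y,
\]
which proves (iii).
\end{proof}

\section{Concluding Remarks}

\subsection{On Theorems \ref{th1} and \ref{th2}}

The two theorems show that the line tension needed for the minimality of thin rings stays between two positive constants as $R/\mu\to\infty$. We have not determined the optimal constant, and we have not tracked the numerical value of $\Lambda_*$. The curves used for Theorem \ref{th2} have wavelength of order $\mu$, which is also the scale of the instability found in \cite{WS}. Theorem \ref{th2} concerns the energy only, and does not assert dynamical instability.

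\subsection{Comparison with Known Results on the LIE}

For the LIE, the estimate of \cite{AH2} controls the perturbation in $H^2$. Theorem \ref{th3} controls it in $H^1$, which is the level of the energy of \eqref{BS}. We do not know whether the curvature of a perturbed ring stays bounded for all time. We have also not proved uniqueness in the class of Definition \ref{def}. The stability estimates do not need it, since they hold for every strong solution.

Theorem \ref{th1} allows knots, self-intersections, and several components. Hence the bound (i) of Theorem \ref{th3} persists for any evolution of cycles, with or without reconnection, that conserves $\bP$ and does not increase $H$.

\subsection{Comparison with Known Results on the Euler Equation}

In the axisymmetric theory \cite{Ch,AW}, the centerline is a circle and the ring \emph{maximizes} the energy over distributions of vorticity in the core. In the filament model the core is fixed, and the ring \emph{minimizes} the energy over shapes of the centerline. Both kinds of variation are present in the three-dimensional Euler equation. Our results therefore do not imply the stability of a vortex ring for that equation.

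\end{document}
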